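\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SP}{\mathbb{S}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hP}{\widehat P}
\newcommand{\hL}{\widehat L}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\title{The general solution of the randomly reinforced urn equation,\\ and a de Finetti theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find all continuous nonnegative solutions of the functional equation that Aletti, May and Secchi associate with a Randomly Reinforced Urn. No boundary or growth condition is imposed, and the number of colors and the reinforcement means are arbitrary. Every solution is a unique mixture of explicit kernels indexed by a simplex. We then extend de Finetti's theorem to these urns, which are not exchangeable: for reinforcements bounded away from zero, the laws that share the urn's symmetry are exactly the mixtures of urns conditioned on their limit. Finally, we show that this limit determines every tail event. The proofs rest on running the urn backwards.
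\end{abstract}

\section{Introduction}

Let $\mu_1,\dots,\mu_d$ be probability distributions on $[0,\beta]$ with positive means $m_1,\dots,m_d$, and let $e_1,\dots,e_d$ be the coordinate vectors of $\R^d$. The subject of this paper is the equation
\begin{equation}\label{FE}
\sum_{i=1}^d x_i\int_0^\beta\big(h(x+ke_i)-h(x)\big)\,\mu_i(dk)=0,\qquad x\in\SP=(0,\infty)^d .
\end{equation}
Aletti, May and Secchi \cite{AMS07,AMS12} studied it for $d=2$ and $m_1=m_2$, with an unknown taking values in the space $\mathcal P([0,1])$ of probability distributions on $[0,1]$. They proved that each continuous datum at infinity is attained by exactly one continuous solution. They also observed that, without such a datum, the equation has infinitely many solutions. Our first aim is to determine them all.

Solutions of \eqref{FE} are the harmonic functions of the Randomly Reinforced Urn (\emph{RRU}) of \cite{MPS}. This urn starts with an amount $x_i$ of color $i$. At each step a color is drawn with probability proportional to its amount, and if it is $i$, a random amount with distribution $\mu_i$ is added to it. A nonnegative solution describes a way of conditioning the urn on its remote future. Finding all of them is the Martin boundary problem.

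The model case is P\'olya's urn, where $\mu_i=\delta_1$. Blackwell and Kendall \cite{BK} showed that its Martin boundary is the simplex of limit proportions. This is a form of de Finetti's theorem, and it depends on the exchangeability of the draws. When the reinforcements are random or unequal, the probability of a history depends on its order, and that argument is lost.

We show that the whole picture nevertheless survives. Theorem~\ref{thm:main} represents every continuous nonnegative solution of \eqref{FE} as a unique mixture of explicit kernels. Theorem~\ref{thm:dF} is a de Finetti theorem in which the reinforcement distributions are themselves among the mixing parameters. Theorem~\ref{thm:01} is the corresponding zero--one law. For two colors with equal means it says that the limit proportion is all that the remote future reveals.

The key is that the time reversal of an \emph{RRU} is an urn from which random amounts are \emph{removed}. In continuous time its colors decrease independently, and the time a color needs to come down from a high level to a fixed one is known up to a bounded error. This concentration takes the place of both exchangeability and local limit theorems.

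Earlier work on the \emph{RRU} concerns the existence of limits and the fluctuations around them \cite{MPS,MF,AMS09,Zhang,Janson}. Boundaries are known for several combinatorial chains related to urns \cite{GP,GO,EGW}, and tail $\sigma$-fields for Galton--Watson processes \cite{Loot}. We know of no such result for urns with general random reinforcements. Several of our tools are classical. The continuous-time embedding is due to Athreya and Karlin \cite{AK}, and the transform in Lemma~\ref{lem:mom} is standard for branching processes \cite{Grey}. Time reversal in boundary theory goes back to Hunt \cite{Hunt}, and it was used for a different urn by Kingman and Volkov \cite{KV}. The reduction of de Finetti theorems to limits of conditional laws is the method of Dynkin \cite{Dyn} and of Diaconis and Freedman \cite{DF}.

Section~\ref{sec:main} fixes notation and states the results. Section~\ref{sec:can} constructs the conditioned urns. Section~\ref{sec:sol} solves the equation, and Section~\ref{sec:dF} proves the de Finetti theorem and the zero--one law. Section~\ref{sec:ex} gives examples. Two one-color estimates are proved in the Appendix.

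\section{Problem and main results}\label{sec:main}

\subsection{Parameters and cells}
Write $|x|=\sum_ix_i$, and let $L_ih(x)$ be the $i$-th term of \eqref{FE}. Suppose that $p_i=\mu_i((0,\beta])<1$. Replace $x_i$ by $p_ix_i$, and $\mu_i$ by the law of $p_iR$ given $R>0$, where $R\sim\mu_i$. This leaves $L_i$ and $m_i$ unchanged, and amounts to ignoring draws that add nothing. So \emph{we assume throughout that $\mu_i(\{0\})=0$}. Put $\alpha_i=\min\operatorname{supp}\mu_i\ge0$.

The closed group generated by $\operatorname{supp}\mu_i$ is either $\R$ or $c_i\mathbb Z$ with $c_i>0$. In the second case color $i$ is called \emph{arithmetic}, and then $\alpha_i>0$. A \emph{cell} is a product $E=E_1\times\dots\times E_d$, where $E_i$ is the positive part of a coset of that group. Equation \eqref{FE} only links points of the same cell, so we solve it cell by cell. If no color is arithmetic, the only cell is $\SP$.

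\subsection{The urn and its limit}
Take independent variables $R_{i,k}\sim\mu_i$ $(k\ge1)$ and standard exponentials $\xi_{i,k}$ $(k\ge0)$. Set $s_{i,k}=x_i+R_{i,1}+\dots+R_{i,k}$. Let $X^i(t)$ visit $s_{i,0},s_{i,1},\dots$ in turn, staying at $s_{i,k}$ for a time $\xi_{i,k}/s_{i,k}$. The successive states $X_0,X_1,\dots$ of $X(t)=(X^i(t))_i$ form the \emph{RRU} started at $x$. We denote its law by $\PP_x$.

Almost surely $s_{i,k}=m_ik+O(k^{2/3})$, so the limits
\begin{equation}\label{sigma}
\sigma_i=\lim_{n\to\infty}\Big(\sum_{k=1}^n\frac{\xi_{i,k}}{s_{i,k}}-\frac{\log(m_in)}{m_i}\Big),\qquad
\tau_i=\frac{\xi_{i,0}}{x_i}+\sigma_i
\end{equation}
exist. They are continuous and decreasing in $x_i$. With $\ell_i(y)=m_i^{-1}\log y$, we have $t-\ell_i(X^i(t))\to\tau_i$.

Write $\ell(x)=(\ell_i(x_i))_i$, and $[u]=u-(\max_iu_i)\one$ for a vector $u$. The \emph{limit of the urn} is
\[
\Theta=\lim_{n\to\infty}[\ell(X_n)]=[-\tau].
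\]
For $d=2$ and equal means, $\Theta$ is a one-to-one function of the limit proportion $Z_\infty$. For unequal means $Z_\infty$ is degenerate, and $\Theta$ encodes $\lim X_n^2/(X_n^1)^{m_2/m_1}$.

\subsection{The kernels}
Let $\overline\T=\{\theta\in[-\infty,0]^d:\max_i\theta_i=0\}$. The map $\theta\mapsto e^\theta/|e^\theta|$ identifies it with the closed simplex. For $F\subsetneq\{1,\dots,d\}$, let $\T_F$ be the face on which $\theta_i=-\infty$ exactly for $i\in F$, and put $\T=\T_\emptyset$. We always write $S$ for the complement of $F$, $x_F$ and $x_S$ for the two parts of $x$, and
\[
\lambda=|x_F|,\qquad L_S=\sum_{i\in S}L_i .
\]
Products such as $a\cdot\theta$ run over $S$.

When $x_i=y$, the variable $\tau_i$ has the continuous density
\[
g_i(y,t)=y\,\bE\big[e^{-y(t-\sigma_i)};\ \sigma_i\le t\big].
\]
Formula \eqref{transform} below gives its Fourier transform by quadratures. For $\theta\in\T_F$ define
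\begin{equation}\label{K}
K_\theta(x)=\int_\R e^{-\lambda t}\prod_{i\in S}g_i(x_i,t-\theta_i)\,dt .
\end{equation}
Let $d\theta$ be the measure on $\T$ for which $(\theta,t)\mapsto t\one-\theta$ carries $d\theta\,dt$ to Lebesgue measure. Then $K_\theta(x)\,d\theta$ is the law of $\Theta$ under $\PP_x$. (In particular $Z_\infty$ has a density in the equal mean case, as asked in \cite[Section 5]{AMS09}. This much follows directly from the embedding.)

\subsection{Histories}
A \emph{history} is the sequence $(C_n,r_n)_{n\ge1}$ of drawn colors and added amounts. Let $\mathcal F_n$ be generated by its first $n$ terms. Fix the initial composition $x$, so that $X_n=x+\sum_{k\le n}r_ke_{C_k}$, and put
\[
w_n=\prod_{k=1}^n\frac{X_{k-1}^{C_k}}{|X_{k-1}|}.
\]
Call a law $\QQ$ on histories \emph{urn-exchangeable} if, for every $n$, the measure $w_n^{-1}\QQ$ on $\mathcal F_n$ is invariant under permutations of the $n$ terms. Every \emph{RRU} started at $x$ has this property, whatever its reinforcement distributions, because $w_n^{-1}\PP_x$ is a product measure. If all the $r_n$ equal one constant, then $w_n$ is symmetric and the property is ordinary exchangeability.

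In Section~\ref{sec:can} we construct, for each $\theta\in\T_F$, a law $\PP_x^{\mu,\theta}$: the urn conditioned on $\Theta=\theta$. It never draws the colors in $F$, and depends on $\mu$ only through $\mu_S=(\mu_i)_{i\in S}$.

\subsection{Main results}
Write $x_F\le\alpha_F$ if $x_i\le\alpha_i$ for all $i\in F$. This always holds for $F=\emptyset$.

\begin{theorem}\label{thm:main}
Let $h\ge0$ be a continuous solution of \eqref{FE} on a cell $E$. There are unique Borel measures $\pi_{F,a}$ on $\T_F$, indexed by $F\subsetneq\{1,\dots,d\}$ and by $a\in\prod_{i\in F}E_i$ with $a\le\alpha_F$, such that
\begin{equation}\label{rep}
h(x)=\sum_{F:\ x_F\le\alpha_F}\ \int_{\T_F}K_\theta(x)\,\pi_{F,x_F}(d\theta),\qquad x\in E.
\end{equation}
Conversely, every expression of this form that is finite on $E$ solves \eqref{FE}.
\end{theorem}

The terms with $F\neq\emptyset$ live on the strips $\{x_i\le\alpha_i\}$, which are empty when all the $\alpha_i$ vanish. Off these strips the formula is simply
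\[
h(x)=\int_\T K_\theta(x)\,\pi(d\theta).
\]
For the unknowns considered in \cite{AMS12} we obtain the following.

\begin{corollary}\label{cor:P}
Let $\mathcal G:E\to\mathcal P([0,1])$ be a weakly continuous solution of \eqref{FE}. There is a measurable $\varphi:\T\to\mathcal P([0,1])$, unique almost everywhere, such that
\[
\mathcal G(x)=\int_\T\varphi(\theta)K_\theta(x)\,d\theta,\qquad x\in E .
\]
Every measurable $\varphi$ gives such a solution, and $\mathcal G(X_n)\to\varphi(\Theta)$ almost surely.
\end{corollary}

So the boundary datum need not be prescribed: every solution has one. Since $K_\theta>0$, all the distributions $\mathcal G(x)$, $x\in E$, have the same null sets. This gives the characterization of diffuse solutions in \cite{AMS12} without its monotonicity assumption.

In the second theorem no reinforcement distribution is given in advance.

\begin{theorem}\label{thm:dF}
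Let $0<\alpha\le\beta$ and $x\in\SP$. A law on histories with all $r_n\in[\alpha,\beta]$ is urn-exchangeable if and only if it is a mixture of the laws $\PP_x^{\mu,\theta}$, where $\theta\in\overline\T$ and the $\mu_i$, $i\in S$, are distributions on $[\alpha,\beta]$. The mixing distribution of $(\mu_S,\theta)$ is unique.
\end{theorem}

For $\alpha=\beta$ this is de Finetti's theorem for $d$ symbols. It also yields the extension of the Blackwell--Kendall theorem.

\begin{corollary}\label{cor:BK}
Let the $\mu_i$ be carried by the positive integers, and fix $x$. On the set of compositions reachable from $x$, the nonnegative solutions of \eqref{FE} with $h(x)=1$ are exactly the functions
\[
h(z)=\int_{\overline\T}1\{z_F=x_F\}\,\frac{K_\theta(z)}{K_\theta(x)}\,\pi(d\theta),
\]
where $F$ is the face of $\theta$ and $\pi$ is a probability, uniquely determined by $h$. Thus the minimal Martin boundary is the closed simplex.
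\end{corollary}

Let $\mathcal E$ be the $\sigma$-field of events invariant under finite permutations of the history. It contains the tail $\sigma$-field of $(X_n)$. The third theorem is an analogue of the Hewitt--Savage law.

\begin{theorem}\label{thm:01}
For all $\mu_1,\dots,\mu_d$ and all $x\in\SP$, we have $\PP_x(\,\cdot\mid\mathcal E)=\PP_x^{\mu,\Theta}$ almost surely. Hence $\mathcal E$, the tail $\sigma$-field of $(X_n)$ and $\sigma(\Theta)$ coincide up to null sets.
\end{theorem}

\section{Canonical solutions: the conditioned urn}\label{sec:can}

In statements about a single color we drop the index $i$. Put
\[
\psi(u)=\int(1-e^{-ku})\,\mu(dk),\qquad
\Psi(u)=u\exp\int_0^u\Big(\frac m{\psi(v)}-\frac1v\Big)dv .
\]

\begin{lemma}\label{lem:mom}
For a color started at $y$,
\begin{equation}\label{transform}
\bE e^{p\tau}=\frac{y}{\Gamma(1+p/m)}\int_0^\infty\Psi(u)^{p/m}e^{-yu}\,du,\qquad -m<\operatorname{Re}p<y .
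\end{equation}
Moreover $\bE e^{p\sigma}<\infty$ for every real $p<y+\alpha$.
\end{lemma}

\begin{proof}
We have $\bE e^{-uX(t)}=e^{-yv_t}$, where $\dot v_t=\psi(v_t)$ and $v_0=u$. Thus $\Psi(v_t)=e^{mt}\Psi(u)$. Since $\Psi(u)\sim u$ at $0$, the limit $W=\lim e^{-mt}X(t)=e^{-m\tau}$ satisfies $\bE e^{-\Psi(u)W}=e^{-yu}$. So, for an independent standard exponential $\xi$, the variable $\xi/W$ has the law of $\Psi(\xi/y)$. Taking moments gives \eqref{transform}. The integral converges because $\log\Psi(u)\sim mu$ at infinity.

Since $\Psi$ is analytic and invertible near $0$, $W$ has all positive moments. Hence $\bE e^{p\tau}<\infty$ for all $p<y$. Finally, $\sigma$ has the law of $\tau$ for the random starting point $y+R_1\in[y+\alpha,y+\beta]$, and $\tau$ is monotone in the starting point.
\end{proof}

Let $\theta\in\T_F$, and set
\[
M=\max_{i\in S}(\sigma_i+\theta_i),\qquad
U=\exp\Big(\sum_{i\in S}x_i(\sigma_i+\theta_i)-|x|M\Big).
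\]
Integrating over $t\ge M$ in \eqref{K} gives
\begin{equation}\label{KU}
K_\theta(x)=|x|^{-1}\prod_{i\in S}x_i\ \bE U .
\end{equation}

\begin{lemma}\label{lem:K}
Fix $F$ and $x_F$. The function $K_\theta(x)$ is finite, positive and jointly continuous in $x_S$ and $\theta\in\T_F$. If a measure $\pi$ on $\T_F$ makes $\int K_\theta\,d\pi$ finite on $E_S=\prod_{i\in S}E_i$, then this function is continuous on $E_S$.
\end{lemma}

\begin{proof}
Since $M\le\max_i\sigma_i$, we have $K_\theta(x)\ge c(x)e^{x\cdot\theta}$ with $c(x)>0$. Next let $0\le a_i\le x_i$ and $a_i<x_i+\alpha_i$, and choose $j$ with $\theta_j=0$. From $\sigma_i+\theta_i\le M$ and $\sigma_j\le M$ we get
\[
\log U\le\sum_{i\in S\setminus\{j\}}a_i(\sigma_i+\theta_i-\sigma_j)-\lambda\sigma_j .
\]
By Lemma~\ref{lem:mom} and independence, $K_\theta(x)\le Ce^{a\cdot\theta}$. The bound is locally uniform in $x_S$, as $\sigma_i$ is monotone in $x_i$. The choice $a=0$ and dominated convergence give the continuity of $K$.

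For the last claim, given $x_S$, take $a\in E_S$ with $a_i=x_i$ for the arithmetic colors and $a_i<x_i$ for the others. Finiteness at $a$ gives $\int e^{a\cdot\theta}d\pi<\infty$, and $K_\theta\le Ce^{a\cdot\theta}$ on a neighborhood of $x_S$ in $E_S$.
\end{proof}

We can now define $\PP_x^{\mu,\theta}$. Weight the law of $(R_{i,k},\xi_{i,k})_{i\in S,\,k\ge1}$ by $U/\bE U$. Give color $i\in S$ the first holding time $M-\sigma_i-\theta_i$ and the later holding times $\xi_{i,k}/s_{i,k}$. The colors in $F$ never jump. Then $\PP_x^{\mu,\theta}$ is the law of the resulting history.

\begin{proposition}\label{prop:cond}
On $\mathcal F_n$, the law $\PP_x^{\mu,\theta}$ has density $1\{X_n^F=x_F\}K_\theta(X_n)/K_\theta(x)$ with respect to $\PP_x$. In particular it is urn-exchangeable, and $L_SK_\theta=\lambda K_\theta$. Under this law, almost surely, $[\ell(X_n)]\to\theta$, and the empirical distribution of the reinforcements of each color $i\in S$ converges to $\mu_i$.
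\end{proposition}

\begin{proof}
For one color started at $y$, define a measure $\mathbb N_y^u$ on paths as follows. Weight the law of $(R_k,\xi_k)_{k\ge1}$ by $ye^{-y(u-\sigma)}1\{\sigma\le u\}$, and take $u-\sigma$ as first holding time. Its total mass is $g(y,u)$, and the paths with no jump before time $s$ have mass $e^{-ys}g(y,u-s)$.

The first two holding times add up to $u$ minus a function of the other variables. Changing the integration variable from the second holding time to the first gives the following description of $\mathbb N_y^u$. It holds for a time $s$ with weight $ye^{-ys}ds$, jumps by $k$ with weight $\mu(dk)$, and continues as $\mathbb N_{y+k}^{u-s}$. By iteration, $\mathbb N_y^u$ has density $g(X(s),u-s)$ with respect to the original process, on paths up to time $s$.

Now form $\int dt\,e^{-\lambda t}\bigotimes_{i\in S}\mathbb N_{x_i}^{t-\theta_i}$, keeping the colors in $F$ constant. The order of the jumps does not depend on $t$. Integrating $t$ out as in \eqref{KU} shows that the history has law $K_\theta(x)\PP_x^{\mu,\theta}$. Up to time $s$, the density with respect to the process of the colors in $S$ is $e^{-\lambda s}K_\theta(X(s))$. The factor $e^{-\lambda s}$ is the probability that no color in $F$ jumps. Stopping at the $n$-th jump gives the stated density, and $n=1$ gives the equation.

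The last assertions hold because the weighted law is absolutely continuous with respect to the original one, and $\tau_i=M-\theta_i$ by construction.
\end{proof}

\section{The solution to the functional equation problem}\label{sec:sol}

Fix a cell $E$. Let $dz$ be Lebesgue measure on $E_i$, or $c_i$ times counting measure if color $i$ is arithmetic, and put $\rho_i(dz)=dz/(m_iz)$. The \emph{depleted color} jumps from $z$ to $z-k$ at rate $z\,\mu_i(dk)$, and is killed when it leaves $(0,\infty)$. Let $\hP_t$ be its semigroup, and $P_t$ that of $X^i$. For Borel $\phi,f\ge0$,
\begin{equation}\label{dual}
\int\phi\,P_tf\,d\rho_i=\int f\,\hP_t\phi\,d\rho_i .
\end{equation}
Indeed, take a path through $s_0<\dots<s_n$ with given holding times. Its forward weight is $s_0^{-1}s_0\cdots s_{n-1}$ and its backward weight is $s_n^{-1}s_n\cdots s_1$, multiplied by the same exponential factor and the same jump distributions. These agree, and $dz$ is translation invariant. By independence, \eqref{dual} also holds for several colors, with $\rho=\bigotimes\rho_i$.

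The next lemma, proved in the Appendix, describes a single color coming down from infinity.

\begin{lemma}\label{lem:down}
\begin{enumerate}
\item For $\phi\in C_c(E_i)$, locally uniformly in $t\in\R$,
\[
\hP_{t+\ell(z)}\phi(z)\longrightarrow\int\phi(y)g(y,t)\,\rho_i(dy)\qquad\text{as }z\to\infty\text{ in }E_i .
\]
\item Let $a,p>0$, and let $\phi$ be bounded with compact support in $(a,\infty)$. Then for all $z$ and all $t\ge0$,
\[
|\hP_t\phi(z)|\le C\min\big\{e^{-a(t-\ell(z))},\ e^{p(t-\ell(z))}\big\}.
\]
\item If $b>\alpha$, there are $\varepsilon,c,t_0>0$ such that
\[
\hP_t1_{[\varepsilon,b)}(z)\ge c\,e^{-b(t-\ell(z))}\qquad\text{for }z\ge b,\ t\ge\ell(z)+t_0 .
\]
\end{enumerate}
\end{lemma}

In the following proposition $F$ and $x_F$ are fixed, and only the colors in $S$ move. Let $E_S^+$ be the set of $z\in E_S$ with $z_i>\alpha_i$ for all $i\in S$.

\begin{proposition}\label{prop:rep}
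Let $u\ge0$ be continuous on $E_S^+$, with $L_Su=\lambda u$. Suppose that $u\le v$ on $E_S^+$, where $v\ge0$ is continuous on $E_S$ and $L_Sv\le\lambda v$. Then there is a unique measure $\pi$ on $\T_F$ with $u=\int K_\theta\,d\pi$ on $E_S^+$. Moreover $\int K_\theta\,d\pi\le v$ on $E_S$.
\end{proposition}

\begin{proof}
\emph{Step 1: representation on distant shells.} Extend $u$ by zero to $E_S$. Let $\zeta$ be the first time at which $|X^S(t)|>N$. By optional stopping, $\bE_y[e^{-\lambda\zeta}u(X^S(\zeta))]$ equals $u(y)$ for $y\in E_S^+$, and is at most $v(y)$ for all $y$. For $|y|\le N$, decomposing over the jump at time $\zeta$ shows that this expectation is $\int_0^\infty e^{-\lambda t}P_tu_N(y)\,dt$, where
\[
u_N(z)=1\{|z|\le N\}\sum_{i\in S}z_i\int u(z+ke_i)\,1\{|z|+k>N\}\,\mu_i(dk).
\]
Put $\bar\ell(z)=\max_{i\in S}\ell_i(z_i)$. The measure $\pi_N=e^{-\lambda\bar\ell}u_N\,\rho$ is carried by $\{N-\beta<|z|\le N\}$. For a product $\phi=\bigotimes\phi_i$ of nonnegative bounded functions with compact support, set
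\[
H_\phi(z)=\int_{-\bar\ell(z)}^\infty e^{-\lambda t}\prod_{i\in S}\hP_{t+\bar\ell(z)}\phi_i(z_i)\,dt .
\]
By \eqref{dual}, for large $N$,
\begin{equation}\label{shell}
\int H_\phi\,d\pi_N\le\int\phi v\,d\rho,\qquad
\int H_\phi\,d\pi_N=\int\phi u\,d\rho\quad\text{if }\operatorname{supp}\phi\subset E_S^+ .
\end{equation}

\emph{Step 2: estimates.} Write $\theta(z)=[\ell(z)]$, so that $t+\bar\ell-\ell_i=t-\theta_i$. Suppose that $\phi_i$ is supported in $(a_i,\infty)$, with $a_i>0$. Apply Lemma~\ref{lem:down}(2), using both bounds for one color with $\theta_j=0$ and the first bound for the others. Taking $p>\lambda+|a|$ gives
\begin{equation}\label{up}
H_\phi(z)\le Ce^{a\cdot\theta(z)}1\{z\ge a\}.
\end{equation}
If the $\phi_i$ are continuous, the same domination and Lemma~\ref{lem:down}(1) give
\begin{equation}\label{lim}
H_\phi(z)-\int\phi K_{\theta(z)}\,d\rho\longrightarrow0\qquad\text{as }|z|\to\infty,
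\end{equation}
uniformly while $\theta(z)$ stays in a compact subset of $\T_F$.

Now let $b_i>\alpha_i$ and $\chi=\bigotimes1_{[\varepsilon_i,b_i)}$. By Lemma~\ref{lem:down}(3), integrating over a fixed unit interval of $t$, we have $H_\chi(z)\ge ce^{b\cdot\theta(z)}$ for $z\ge b$. Hence \eqref{shell} yields
\begin{equation}\label{tight}
\limsup_{N\to\infty}\int_{\{z\ge b\}}e^{b\cdot\theta(z)}\,\pi_N(dz)<\infty .
\end{equation}

\emph{Step 3: the limit.} If $\theta(z)$ lies in a compact set and $|z|$ is large, then $z\ge b$. So, by \eqref{tight}, the images of $\pi_N$ under $z\mapsto\theta(z)$ converge vaguely along a subsequence to a measure $\pi$ on $\T_F$. Put $f=\int K_\theta\,d\pi$. By \eqref{shell} and \eqref{lim}, $\int\phi f\,d\rho\le\int\phi v\,d\rho$ for all continuous products $\phi$. Thus $f\le v$ almost everywhere. As $f$ is lower semicontinuous, $f\le v$ everywhere. By Lemma~\ref{lem:K}, $f$ is continuous.

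If $\phi$ is supported in $E_S^+$, we may choose $a_i>b_i>\alpha_i$. By \eqref{up} and \eqref{tight}, the region $\{\min_i\theta_i(z)<-A\}$ contributes at most $Ce^{-cA}$ to $\int H_\phi\,d\pi_N$, uniformly for large $N$. No mass escapes, and so $\int\phi f\,d\rho=\int\phi u\,d\rho$. By continuity, $f=u$ on $E_S^+$.

\emph{Step 4: uniqueness.} Fix $x_S\in E_S^+$. By Proposition~\ref{prop:cond}, the measure $\int K_\theta(x)\PP_x^{\mu,\theta}\,\pi(d\theta)$ has density $1\{X_n^F=x_F\}u(X_n^S)$ on $\mathcal F_n$. It is therefore determined by $u$. Its image under $\lim[\ell(X_n)]$ is $K_\theta(x)\pi(d\theta)$, and $K_\theta(x)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $h_F$ be the term of \eqref{rep} indexed by $F$, set equal to zero unless $x_F\le\alpha_F$. A draw of color $i$ always takes that coordinate above $\alpha_i$. So, if $x_F\le\alpha_F$, then $L_ih_F=-x_ih_F$ for $i\in F$, while $L_Sh_F=\lambda h_F$ by Proposition~\ref{prop:cond}. Otherwise $h_F$ vanishes at $x$ and at its successors. Thus $h_F$ is a solution, which proves the converse statement.

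For the direct statement, let $D_F$ be the set of $x\in E$ with $x_i\le\alpha_i$ exactly for $i\in F$. List the proper subsets $F$ in order of increasing size. Suppose that the terms $h_{F'}$ preceding $F$ have been constructed, and that $f=h-\sum h_{F'}$ is a nonnegative solution vanishing on the corresponding sets $D_{F'}$.

Fix $x_F=a\le\alpha_F$, and put $u=f(a,\cdot)$ on $E_S^+$ and $v=h(a,\cdot)$ on $E_S$. Only terms with $F'\subset F$ contribute to $u$, so $u$ is continuous by Lemma~\ref{lem:K}. A draw of a color in $F$ leads from $D_F$ to an earlier set $D_{F'}$, so $L_Su=\lambda u$. Also $u\le v$, and $L_Sv\le\lambda v$ because $h\ge0$. Proposition~\ref{prop:rep} provides $\pi_{F,a}$. The resulting $h_F$ is finite, equals $f$ on $D_F$, and vanishes on the earlier sets.

It remains to check that $f\ge h_F$. If $x_F\le\alpha_F$, then
\[
f(x)\ge\bE_x[h_F(X_n);\,X_n\in D_F]
=\int K_\theta(x)\,\PP_x^{\mu,\theta}(X_n\in D_F)\,\pi_{F,x_F}(d\theta).
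\]
The right side tends to $h_F(x)$, since under $\PP_x^{\mu,\theta}$ every color in $S$ is eventually drawn. So the induction continues.

The final remainder vanishes wherever some $x_i>\alpha_i$. Every draw leads to such a point, so by \eqref{FE} it vanishes everywhere. Uniqueness follows by the same induction from the uniqueness in Proposition~\ref{prop:rep}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:P}]
For continuous $f:[0,1]\to[0,1]$, both $h_f(x)=\int f\,d\mathcal G(x)$ and $1-h_f$ are nonnegative solutions. Their sum is $1=\int_\T K_\theta\,d\theta$. By uniqueness, their representing measures add up to $d\theta$ on $\T$ and to zero on the other faces. So $h_f=\int\varphi_fK_\theta\,d\theta$ for an essentially unique $\varphi_f$ with values in $[0,1]$.

The map $f\mapsto\varphi_f$ extends to a positive linear map with $\varphi_1=1$. The Riesz theorem, applied on a countable dense rational subspace of $C([0,1])$, produces $\varphi(\theta)$. Conversely, any measurable $\varphi$ gives a continuous solution by Lemma~\ref{lem:K} and Proposition~\ref{prop:cond}. Finally, $h_f(X_n)=\bE_x[\varphi_f(\Theta)\mid\mathcal F_n]\to\varphi_f(\Theta)$.
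\end{proof}

\section{Urn-exchangeable laws}\label{sec:dF}

An \emph{unordered sample} of size $n$ consists of a list of $n_i$ amounts for each color $i$, with $\sum_in_i=n$. Its \emph{bridge} is the law on the $n!$ orderings proportional to $w_n$. The bridge has a description closely parallel to that of $\PP_x^{\mu,\theta}$.

Order each list uniformly at random, independently, as $R_{i,1},\dots,R_{i,n_i}$. Define $s_{i,k}$ as before, and put
\[
T_i=\sum_{k=1}^{n_i}\frac{\xi_{i,k}}{s_{i,k}},\qquad T=\max_iT_i .
\]

\begin{lemma}\label{lem:bridge}
Weight the law of these variables proportionally to $\exp(-\sum_ix_i(T-T_i))$. Give color $i$ the first holding time $T-T_i$ and the later holding times $\xi_{i,k}/s_{i,k}$. Then the order of the $n$ jumps has the bridge law.
\end{lemma}

\begin{proof}
Read the paths backwards from time $T$. The colors move independently, and color $i$ leaves $s_{i,k}$ at rate $s_{i,k}$. Once it has reached $x_i$, give it an alarm of rate $x_i$. The weight is the probability that no alarm rings before all colors have arrived. So a given ordering has weight
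\[
\prod_i\frac1{n_i!}\ \prod_{k=1}^n\frac{X_k^{C_k}}{|X_k|}
=w_n\cdot\frac{|x|}{|X_n|}\prod_i\frac{X_n^i}{x_i\,n_i!}.
\]
The factor multiplying $w_n$ does not depend on the ordering.
\end{proof}

Let $\bar r_i$ be the mean of the $i$-th list. Put $\vartheta_i=\bar r_i^{-1}\log(\bar r_in_i)$, with $\vartheta_i=0$ for an empty list, and $V_i=T_i-\vartheta_i$. The next lemma is proved in the Appendix.

\begin{lemma}\label{lem:list}
Consider lists of amounts in $(0,\beta]$ for a single color started at $y$.
\begin{enumerate}
\item Suppose that their lengths tend to infinity and their empirical distributions converge to $\mu$. Then for each $j$, the vector $((R_k,\xi_k)_{k\le j},V)$ converges in law to the vector $((R_k,\xi_k)_{k\le j},\sigma)$ of \eqref{sigma}.
\item If $\alpha>0$ and $p<y+\alpha$, then $\bE e^{pV}$ is bounded over all lists with amounts in $[\alpha,\beta]$.
\end{enumerate}
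\end{lemma}

\begin{proposition}\label{prop:bridge}
Take a sequence of unordered samples with $\theta^n=[\vartheta]\to\theta\in\T_F$. Suppose that, for $i\in S$, the $i$-th list has length tending to infinity and empirical distribution converging to $\mu_i$. Suppose also that either $F=\emptyset$, or all amounts are at least some $\alpha>0$. Then every fixed initial segment of the bridge converges in law to that of $\PP_x^{\mu,\theta}$.
\end{proposition}

\begin{proof}
Put $M_n=\max_i(V_i+\theta_i^n)$. Up to a constant factor, the weight in Lemma~\ref{lem:bridge} is
\[
U_n=\exp\Big(\sum_ix_iV_i-|x|M_n\Big),
\]
and the first holding time of color $i$ is $M_n-V_i-\theta_i^n$.

The weights are uniformly integrable. If $F=\emptyset$, they are bounded by $e^{-x\cdot\theta^n}$. Otherwise choose $j$ with $\theta_j^n=0$. Then
\[
U_n\le e^{-(|x|-x_j)V_j}\prod_{i\ne j}e^{x_iV_i},
\]
and this has a bounded moment of some order greater than one, by Lemma~\ref{lem:list}(2) and independence.

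By Lemma~\ref{lem:list}(2), the $V_i$ with $i\in F$ are tight. Passing to a subsequence, we may assume that they converge in law. By Lemma~\ref{lem:list}(1), jointly with these and with the initial variables of the colors in $S$, we have $V_i\to\sigma_i$ for $i\in S$ and $M_n\to M$. The limit of $U_n$ is a constant times $U\prod_{i\in F}e^{x_iV_i}$. The last product is independent of the colors in $S$, so it cancels on normalizing.

The first holding times converge to $M-\sigma_i-\theta_i$ for $i\in S$, and to infinity for $i\in F$. In the limit, two colors almost surely never jump together. Indeed, the $k$-th jump time of color $i$, minus $M$, depends only on that color and has no atoms. Hence the order of the first jumps converges as well. The limit is $\PP_x^{\mu,\theta}$, whichever subsequence was taken.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dF}]
Mixtures of the laws $\PP_x^{\mu,\theta}$ are urn-exchangeable by Proposition~\ref{prop:cond}.

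Conversely, let $\QQ$ be urn-exchangeable. Let $\mathcal E_n$ be the $\sigma$-field of events invariant under permutations of the first $n$ terms. For $n'\ge n$, the ratio $w_{n'}/w_n$ is invariant under these permutations, and therefore so is the measure $w_n^{-1}\QQ$ on infinite histories. It follows that, given $\mathcal E_n$, the first $n$ terms have the bridge law of their unordered sample. By reverse martingale convergence, these bridges converge weakly to $\QQ(\,\cdot\mid\mathcal E)$, almost surely.

Fix a history for which this holds. By compactness, $[\vartheta]$ and the empirical distributions converge along a subsequence. Since $\bar r_i\in[\alpha,\beta]$, we have $\max_i\vartheta_i\to\infty$, so the lists of the colors in $S$ have lengths tending to infinity. By Proposition~\ref{prop:bridge}, $\QQ(\,\cdot\mid\mathcal E)$ is one of the laws $\PP_x^{\mu,\theta}$.

By Proposition~\ref{prop:cond}, there is an $\mathcal E$-measurable statistic $\Lambda$ equal to $(\mu_S,\theta)$ almost surely under each $\PP_x^{\mu,\theta}$. To compute it, take for $S$ the colors drawn infinitely often, for $\mu_i$ the limits of their empirical distributions, and for $\theta$ the limit of $[\ell(X_n)]$ formed with the means of these $\mu_i$. Therefore $\QQ(\,\cdot\mid\mathcal E)=\PP_x^\Lambda$, and $\QQ$ is a mixture. In any representation, the mixing distribution must be the law of $\Lambda$.
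\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:01}]
Under $\PP_x$, almost surely, every $n_i$ tends to infinity, the empirical distributions converge to the $\mu_i$, and $\bar r_i=m_i+O(n_i^{-1/3})$. Hence $\vartheta_i-\ell_i(X_n^i)\to0$, and $[\vartheta]\to\Theta\in\T$. The reverse martingale argument above and Proposition~\ref{prop:bridge}, with $F=\emptyset$, give $\PP_x(\,\cdot\mid\mathcal E)=\PP_x^{\mu,\Theta}$. So $1_A=\PP_x^{\mu,\Theta}(A)$ almost surely for every $A\in\mathcal E$. Finally, $\Theta$ is measurable with respect to the tail $\sigma$-field.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:BK}]
Proposition~\ref{prop:cond} shows that the stated functions are solutions and that $\pi$ is unique.

Given a solution $h$, let $\QQ$ have density $h(X_n)$ on $\mathcal F_n$. It is urn-exchangeable, so it is a mixture of laws $\PP_x^{\mu',\theta}$. Any two finite histories with the same final composition have the same likelihood ratio $d\QQ/d\PP_x$, and the same conditional law of the future. The statistic $\Lambda$ is unchanged when one of them is replaced by the other. So equality of the two likelihood ratios persists under conditioning on $\Lambda$, and holds for almost every $\PP_x^{\mu',\theta}$.

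Fix $i\in S$, and put $q(r)=\mu_i'(\{r\})/\mu_i(\{r\})$ on the support of $\mu_i$. Compare $r$ reinforcements of size $r'$ with $r'$ reinforcements of size $r$, all of color $i$. Proposition~\ref{prop:cond} gives $q(r')^r=q(r)^{r'}$, so $q(r)=c^r$ for some $c$. As $\mu_i$ and $\mu_i'$ both have mass one, $c=1$. Thus $\mu_S'=\mu_S$, and the formula follows.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{The P\'olya urn}
If $\mu_i=\delta_1$, then $\Psi(u)=e^u-1$ and $g(y,t)=\exp(-yt-e^{-t})/\Gamma(y)$. For $\theta\in\T$ and $z=e^\theta/|e^\theta|$,
\[
K_\theta(x)=\frac{\Gamma(|x|)}{\prod_i\Gamma(x_i)}\prod_iz_i^{x_i}.
\]
Under $\PP_x^{\mu,\theta}$ the draws are independent with distribution $z$. The strip terms of Theorem~\ref{thm:main} do occur. For $d=2$, the function $c(x_1)\Gamma(x_1+x_2)/\Gamma(x_2)$ solves \eqref{FE} whenever $c$ vanishes outside $(0,1]$.

\subsection{Unequal reinforcements}
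Let $d=2$, $\mu_1=\delta_a$ and $\mu_2=\delta_b$, with $a>b$. The proportion of the first color tends to one, but the solutions of \eqref{FE} are as numerous as for P\'olya's urn. Up to constant factors, the kernels with $\theta\in\T$ are
\[
\frac{\kappa^{x_2/b}}{\Gamma(x_1/a)\Gamma(x_2/b)}\int_0^\infty s^{x_1+x_2-1}e^{-s^a-\kappa s^b}\,ds,\qquad\kappa>0 .
\]

\subsection{The role of the hypotheses}
Some regularity is needed in Theorem~\ref{thm:main}. Let $\mu_1$ be uniform on $\{1,\sqrt2\}$. Set $h(x)=(1/2)^j(3/2)^l$ if $x_1=j+l\sqrt2$ with $j,l\in\mathbb Z$, and $h(x)=0$ otherwise. This is a Borel solution that is not of the form \eqref{rep}. It changes the reinforcement distribution, as Theorem~\ref{thm:dF} allows.

Theorem~\ref{thm:dF} fails if zero reinforcements are admitted. Independent colors with an arbitrary common distribution, together with $r_n\equiv0$, then form an urn-exchangeable history.

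\appendix
\section{One-color estimates}

We use two classical facts. The first is the renewal theorem \cite[Chapter XI]{Feller}. For a random walk with positive steps of finite mean, the overshoot over a level converges in law as the level tends to infinity, within a fixed coset in the arithmetic case. The second is Hoeffding's inequality \cite{Hoef}. If $\Sigma_k$ is the sum of $k$ terms sampled without replacement from a list in $[0,\beta]$ with mean $\bar r$, then
\begin{equation}\label{hoef}
\PP(|\Sigma_k-k\bar r|\ge u)\le2\exp\big(-2u^2/(k\beta^2)\big).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:down}]
Let $Y$ be the depleted color started at $z$, let $\hL$ be its generator, and let $\eta_a$ be the first time at which $Y<a$. We first show that
\begin{equation}\label{expm}
\sup_{z\ge a}\bE_ze^{p(\eta_a-\ell(z))}<\infty\qquad\text{for all }a>0\text{ and }-\infty<p<a .
\end{equation}
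Put $q=p/m$. As $y\to\infty$,
\[
(\hL+p)y^q=O(y^{q-1}),\qquad(\hL+p)y^{q-1}=my^{q-1}+O(y^{q-2}).
\]
Choose $C$ large, and then $N\ge a$ large. The function $f(y)=y^q-Cy^{q-1}$ then satisfies $(\hL+p)f\le0$ on $[N,\infty)$, and is comparable to $y^q$ on $[N-\beta,\infty)$. Optional stopping gives $\bE_ze^{p\eta_N}\le C'e^{p\ell(z)}$ for $z\ge N$. This proves \eqref{expm} for $p\le0$.

For $0<p<a$, the passage from below $N$ to below $a$ takes some number $\nu$ of steps, each at rate at least $a$. It contributes a factor of at most $\bE(1-p/a)^{-\nu}$. For every $\kappa>0$ we have $\PP(\nu>n)\le e^{\kappa N}(\bE e^{-\kappa R})^n$. Since $\mu(\{0\})=0$, $\bE e^{-\kappa R}\to0$ as $\kappa\to\infty$. So the factor is bounded, and \eqref{expm} follows.

\emph{Part (2).} Let $\phi$ be supported in $[a',N)$ with $a'>a$. Then $|\hP_t\phi(z)|$ is at most $\|\phi\|_\infty$ times each of $\PP_z(\eta_{a'}>t)$ and $\PP_z(\eta_N\le t)$. Apply Markov's inequality and \eqref{expm}, with exponents $a$ and $-p$. The second bound is trivial for $a'\le z<N$, and $\hP_t\phi(z)=0$ for $z<a'$.

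\emph{Part (3).} Choose $[k_0,k_1]\subset(0,b)$ of positive $\mu$-measure, and put $\varepsilon=b-k_1$. Starting from $z\ge b$, the process visits $[b,b+\beta]$. If its next $\lceil\beta/k_0\rceil+1$ jumps all lie in $[k_0,k_1]$, then $Y(\eta_b)\ge\varepsilon$. So this event has probability at least some $c_0>0$, independent of $z$. By \eqref{expm}, we can choose $t_0$ so that, with probability at least $c_0/2$, we also have $|\eta_b-\ell(z)|\le t_0$. The process then stays where it is until time $t$ with probability at least $e^{-b(t-\ell(z)+t_0)}$.

\emph{Part (1).} For $y\ge2\beta$ we have $\hL\ell(y)=-1+O(1/y)$, and the martingale part of $\ell(Y)$ has bracket growing at rate $O(1/y)$. Also $\hL(1/y)\ge m/y$. Hence, for $z\ge N\ge2\beta$,
\[
\bE_z\int_0^{\eta_N}\frac{ds}{Y(s)}\le\frac CN,\qquad\text{and so}\qquad
\bE_z|\eta_N-\ell(z)+\ell(N)|\le\frac C{\sqrt N}.
\]
Set $\hP_s\phi=\phi$ for $s<0$. The function $\hP_s\phi(y)$ is continuous in $y$, and Lipschitz in $s$ with constant $\|\hL\phi\|_\infty$. When $N-\beta$ lies above the support of $\phi$, the strong Markov property gives
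\[
\hP_{t+\ell(z)}\phi(z)=\bE_z\big[\hP_{t+\ell(z)-\eta_N}\phi(Y(\eta_N))\big]
=\bE_z\big[\hP_{t+\ell(N)}\phi(Y(\eta_N))\big]+O(N^{-1/2}).
\]
By the renewal theorem, the last expectation converges as $z\to\infty$. As $N$ is arbitrary, the left side has a limit $\gamma(t)$. The Lipschitz bound makes the convergence locally uniform.

To identify $\gamma$, apply \eqref{dual} at time $s$ with $f(z)=\chi(s-\ell(z))$, where $0\le\chi\in C_c(\R)$, and let $s\to\infty$. Since $s-\ell(X(s))\to\tau$, the left side tends to $\int\chi(t)\int\phi(y)g(y,t)\,\rho_i(dy)\,dt$. The image of $\rho_i$ under $\ell$ is Lebesgue measure, or a Riemann sum approximation to it with mesh tending to zero at infinity. So the right side tends to $\int\chi\gamma\,dt$. Both functions of $t$ are continuous, and therefore they coincide.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:list}]
Let the list have length $n$ and mean $\bar r$.

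\emph{Part (1).} Here $\bar r\to m>0$. Since $s_k\ge y$, inequality \eqref{hoef} gives, uniformly over the lists,
\[
\bE s_k^{-2}=O(k^{-2}),\qquad\bE\Big|\frac1{s_k}-\frac1{k\bar r}\Big|=O(k^{-3/2}).
\]
Treating $\sum(\xi_k-1)/s_k$ as a martingale, we get for $n\ge J$
\[
\bE\Big|V-\Big(\sum_{k\le J}\frac{\xi_k}{s_k}-\frac{\log(\bar rJ)}{\bar r}\Big)\Big|=O(J^{-1/2}).
\]
For fixed $J$, the terms $R_1,\dots,R_J$ converge in law to an independent sample from $\mu$. Let first $n\to\infty$ and then $J\to\infty$, and use \eqref{sigma}.

\emph{Part (2).} Now $s_k\ge y+k\alpha$. Integrating out the exponentials,
\[
\bE e^{pT}=\bE\prod_{k\le n}\Big(1-\frac p{s_k}\Big)^{-1}\le C\,\bE\exp\Big(p\sum_{k\le n}\frac1{s_k}\Big),
\]
where $T=V+\vartheta$. With $\Delta_k=|s_k-y-k\bar r|/\sqrt k$, we have
\[
\Big|\sum_{k\le n}\frac1{s_k}-\vartheta\Big|\le C+C\sum_{k\le n}k^{-3/2}\Delta_k .
\]
By Jensen's inequality, with weights proportional to $k^{-3/2}$, it suffices to bound $\bE e^{C'\Delta_k}$ uniformly in $k$ and in the list. This follows from \eqref{hoef}.
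\end{proof}

\begin{thebibliography}{99}
\bibitem{AMS07} G. Aletti, C. May, P. Secchi, On the distribution of the limit proportion for a two-color, randomly reinforced urn with equal reinforcement distributions, \emph{Adv. Appl. Probab.} 39 (2007).
\bibitem{AMS09} G. Aletti, C. May, P. Secchi, A central limit theorem, and related results, for a two-color randomly reinforced urn, \emph{Adv. Appl. Probab.} 41 (2009); arXiv:0811.2097.
\bibitem{AMS12} G. Aletti, C. May, P. Secchi, A functional equation whose unknown is $\mathcal P([0,1])$ valued, \emph{J. Theoret. Probab.} 25 (2012); arXiv:0905.3310.
\bibitem{AK} K. B. Athreya, S. Karlin, Embedding of urn schemes into continuous time Markov branching processes and related limit theorems, \emph{Ann. Math. Statist.} 39 (1968).
\bibitem{BK} D. Blackwell, D. Kendall, The Martin boundary for P\'olya's urn scheme, and an application to stochastic population growth, \emph{J. Appl. Probab.} 1 (1964).
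\bibitem{DF} P. Diaconis, D. Freedman, Partial exchangeability and sufficiency, in \emph{Statistics: Applications and New Directions}, Indian Statistical Institute, 1984.
\bibitem{Dyn} E. B. Dynkin, Sufficient statistics and extreme points, \emph{Ann. Probab.} 6 (1978).
\bibitem{EGW} S. N. Evans, R. Gr\"ubel, A. Wakolbinger, Trickle-down processes and their boundaries, \emph{Electron. J. Probab.} 17 (2012).
\bibitem{Feller} W. Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol. II, 2nd ed., Wiley, 1971.
\bibitem{GO} A. Gnedin, G. Olshanski, The boundary of the Eulerian number triangle, \emph{Mosc. Math. J.} 6 (2006).
\bibitem{GP} A. Gnedin, J. Pitman, Exchangeable Gibbs partitions and Stirling triangles, \emph{J. Math.\ Sci.} 138 (2006).
\bibitem{Grey} D. R. Grey, Asymptotic behaviour of continuous time, continuous state-space branching processes, \emph{J. Appl. Probab.} 11 (1974).
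\bibitem{Hoef} W. Hoeffding, Probability inequalities for sums of bounded random variables, \emph{J. Amer. Statist. Assoc.} 58 (1963).
\bibitem{Hunt} G. A. Hunt, Markoff chains and Martin boundaries, \emph{Illinois J. Math.} 4 (1960).
\bibitem{Janson} S. Janson, Almost sure and moment convergence for triangular P\'olya urns, arXiv:2402.01299.
\bibitem{KV} J. F. C. Kingman, S. E. Volkov, Solution to the OK Corral model via decoupling of Friedman's urn, \emph{J. Theoret. Probab.} 16 (2003).
\bibitem{Loot} J.-C. Lootgieter, La $\sigma$-alg\`ebre asymptotique d'une cha\^ine de Galton--Watson, \emph{Ann. Inst. H. Poincar\'e B} 13 (1977).
\bibitem{MF} C. May, N. Flournoy, Asymptotics in response-adaptive designs generated by a two-color, randomly reinforced urn, \emph{Ann. Statist.} 37 (2009).
\bibitem{MPS} P. Muliere, A. M. Paganoni, P. Secchi, A randomly reinforced urn, \emph{J. Statist. Plann. Inference} 136 (2006).
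\bibitem{Zhang} L.-X. Zhang, A Gaussian process approximation for two-color randomly reinforced urns, arXiv:1104.3392.
\end{thebibliography}

\end{document}
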